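# Motivic torsors over arbitrary fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k$ be a subfield of $\mathbb C$, and $P_\sigma$ the torsor comparing the de Rham and Betti realizations of the Tannakian category generated by one-motives over $k$. Flicker's theorem states that $P_\sigma$ is determined by its Artin quotient and its localizations at the orderings of $k$ when $\operatorname{vcd}(k)\le 1$. We find all fields for which this conclusion holds. They are those for which $\operatorname{vcd}(k)\le 2$, $\operatorname{cd}_2(k(\sqrt{-1}))\le 1$, and an explicit tower of norm maps has trivial $\varprojlim^1$. The second condition disappears when abelian varieties of type $D^{\mathbb H}$ are left out, and the third when the Artin quotient is replaced by the CM quotient. For every $k$ with $\operatorname{vcd}(k)\le2$ we give the further invariants which determine $P_\sigma$ over its CM quotient.

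&nbsp;

A one-motive is a homomorphism from a Galois lattice to an extension of an abelian variety by a torus. Deligne attached to it Betti, de Rham and $\ell$-adic realizations ([D-III], §10). The first two become isomorphic over $\mathbb C$, and their difference over the base field is recorded by a torsor. We ask over which fields this torsor can be recognized from its real localizations. The notation follows Flicker [F].

Fix a field $k$ and an embedding $\sigma:k\hookrightarrow\mathbb C$. Let $\bar k$ be the algebraic closure of $k$ in $\mathbb C$, and put $\Gamma_L=\operatorname{Gal}(\bar k/L)$ for $k\subset L\subset\bar k$. Let $\mathcal M_k$ be the Tannakian category generated by the realizations of one-motives over $k$, with absolute Hodge cycles as morphisms. Abelian varieties and Artin motives generate a semi-simple subcategory $\mathcal M_k^{\rm red}$.

Write $MT(A)$ for the Mumford–Tate group of an abelian variety $A$. Each $\mathbb Q$-simple factor of $MT(A)^{\rm ad}$ has one of the types $A,B,C,D^{\mathbb R},D^{\mathbb H}$ of [D1], 2.3.8. Allowing only abelian varieties with no factor of type $D^{\mathbb H}$, we get subcategories $\mathcal M_k^H\subset\mathcal M_k$ and $\mathcal M_k^{{\rm red},H}\subset\mathcal M_k^{\rm red}$.

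Fix one of these four categories. Its fiber functors $H_\sigma\otimes k$ and $H_{\rm DR}$ have automorphism groups $G_\sigma$ and $G_{\rm DR}$, which are affine group schemes over $k$. The isomorphisms between the two functors form a $G_\sigma$-torsor $P_\sigma$, whose automorphism group is $G_{\rm DR}$. Torsors are taken in the fpqc topology. There are projections
$$P_\sigma\to P_\sigma^{\rm CM}\to P_\sigma^{\rm Art}=P_\sigma/G_\sigma^0 .$$
The last term belongs to the Artin motives. The middle one belongs to the category generated by them and by the abelian varieties which acquire complex multiplication over $\bar k$.

Let $\operatorname{Sper}k$ be the space of orderings of $k$, and $k_\xi\subset\bar k$ a real closure at $\xi$. Call a $G_\sigma$-torsor $P'$ *locally isomorphic* to $P_\sigma$ if the two become isomorphic over $k_\xi$ for all $\xi$ in a dense subset of $\operatorname{Sper}k$. Consider the following statements, in which $P'$ ranges over such torsors and the maps from $P'$ are equivariant.

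**(Art)** For every $P'\to P_\sigma^{\rm Art}$ there is an isomorphism of torsors $P_\sigma\to P'$ over $P_\sigma^{\rm Art}$.

**(Fin)** For every $P'\to P_\sigma^{\rm Art}$, and every Tannakian subcategory generated by the Artin motives and finitely many further objects, the corresponding quotients of $P_\sigma$ and $P'$ are isomorphic over $P_\sigma^{\rm Art}$.

**(CM)** For every $P'\to P_\sigma^{\rm CM}$ there is an isomorphism of torsors $P_\sigma\to P'$ over $P_\sigma^{\rm CM}$.

The theorem of [F] is (Art), for $\mathcal M_k$ and $\mathcal M_k^{\rm red}$, under the hypothesis that $\operatorname{vcd}(k)=\operatorname{cd}(k(\sqrt{-1}))$ is at most one.

Our result involves a tower of étale algebras. Write the field $\mathbb Q^{\rm tr}$ of totally real numbers as an increasing union of finite Galois extensions $F_n$ of $\mathbb Q$. The group $\Gamma_k$ acts on $\Phi_n=\operatorname{Gal}(F_n/\mathbb Q)$ by conjugation. Let $E_n$ be the étale $k$-algebra of $\Gamma_k$-equivariant maps $\Phi_n\to\bar k$. Then $E_n\subset E_{n+1}$, and the norms $\operatorname{N}:E_{n+1}^\times\to E_n^\times$ form an inverse system. The equality $\varprojlim^1E_n^\times=1$ means that every sequence $a_n\in E_n^\times$ can be written $a_n=b_n/\operatorname{N}(b_{n+1})$ with $b_n\in E_n^\times$.

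**Theorem 1.** *Let $k$ be any field embedded in $\mathbb C$, and consider the conditions*
$$\text{(a)}\ \operatorname{vcd}(k)\le2,\qquad \text{(b)}\ \operatorname{cd}_2(k(\sqrt{-1}))\le1,\qquad \text{(c)}\ {\varprojlim}^1E_n^\times=1 .$$
*For $\mathcal M_k$ and for $\mathcal M_k^{\rm red}$, statement* (Art) *holds if and only if* (a), (b) *and* (c) *hold. Each of* (Fin) *and* (CM) *holds if and only if* (a) *and* (b) *hold.*

*For $\mathcal M_k^H$ and for $\mathcal M_k^{{\rm red},H}$ the same equivalences are true with* (b) *omitted.*

The factors of $E_n$ are subfields of $kF_n$. So (c) holds whenever the norm from $L'$ to $L$ is surjective for all finite extensions $L\subset L'$ of $k$ in $k\mathbb Q^{\rm tr}$. This is clear if $k\supset\mathbb Q^{\rm tr}$. It is also true if $\operatorname{vcd}(k)\le1$. Indeed, $L'$ splits over every real closure of $L$, and over a field of $\operatorname{vcd}\le1$ a torsor under a connected linear group is trivial once it is trivial over all real closures ([Sch2], Theorem 4.1). Thus Theorem 1 contains the theorem of [F]. Standard computations of cohomological dimension ([S1], II, §4) give the following.

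**Corollary.** *If $k$ is finitely generated of transcendence degree $d$ over a real closed or algebraically closed field, then* (Art) *holds for $\mathcal M_k$ exactly when $d\le1$, and for $\mathcal M_k^H$ exactly when $d\le2$. For $\mathcal M_k$ it fails over every field finitely generated over $\mathbb Q$ or $\mathbb Q_\ell$. It holds for $\mathcal M_k$ over the field $\bigcup_n\mathbb R(x)((t^{1/2^n}))$, which has $\operatorname{vcd}$ two.*

When (a) holds and (b) does not, the missing invariants can be listed. We shall see that the derived group of the connected reductive part of $G_{\rm DR}$ is a product $\prod_j\operatorname{Res}_{L_j/k}Q_j$. Here $L_j/k$ is finite, and $Q_j$ is absolutely almost simple. It is simply connected except in type $D^{\mathbb H}$, where it is a form of $SO_{2n}$. A map $P'\to P_\sigma^{\rm CM}$ as in (CM) yields $Q_j$-torsors $Y_j$, trivial over all real closures of $L_j$.

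In type $D^{\mathbb H}$, let $e_j\in H^2(L_j,\mu_2)$ be the Clifford invariant of $Y_j$, that is, the obstruction to lifting it to the spin cover. Let $\Omega_j$ be the set of orderings $\eta$ of $L_j$ at which the spinor norm $Q_j(L_{j,\eta})\to\{\pm1\}$ is trivial. If $e_j=0$, choose a lift, and consider the function on $\Omega_j$ which is $1$ where the lift has an $L_{j,\eta}$-point and $-1$ elsewhere. Let $s_j$ be its class in the group of continuous functions $\Omega_j\to\{\pm1\}$ modulo signs of elements of $L_j^\times$.

**Theorem 2.** *Suppose $\operatorname{vcd}(k)\le2$, and let $P'\to P_\sigma^{\rm CM}$ be given with $P'$ locally isomorphic to $P_\sigma$. Then $P'$ is isomorphic to $P_\sigma$ over $P_\sigma^{\rm CM}$ if and only if $e_j$ and $s_j$ are trivial for every $j$ of type $D^{\mathbb H}$.*

The study of fields with $\operatorname{vcd}\le2$ was proposed in [F]. The other work closest to ours concerns $k=\mathbb Q$. Wintenberger [W] treated CM motives, and Blasius and Borovoi [BB] the category $\mathcal M_{\mathbb Q}^{{\rm red},H}$. Milne [M] pointed out that $\varprojlim^1$ terms intervene, and showed that the one belonging to the Serre group is uncountable over $\mathbb Q$. He proved that $P_\sigma\to P^{\rm CM}_\sigma$ is determined by its class over $\mathbb R$ in the case of $\mathcal M_{\mathbb Q}^{{\rm red},H}$, and by its classes over all completions in the case of $\mathcal M_{\mathbb Q}^{\rm red}$. The separation of the Serre group from the derived group is taken from these papers. The argument of [F] works in the inverse limit of the cohomology sets of the algebraic quotients, and so addresses (Fin). The proof below also supplies the passage to $P_\sigma$ itself.

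There are two main new ingredients. Proposition 2 shows that real points of the Serre group lift to the motivic group. Lemma 2 and Proposition 3 construct abelian varieties which detect any failure of (a) or (b), over an arbitrary field.

We use the following known results, for fields $L$ of characteristic zero.

(I) If $\operatorname{vcd}(L)\le2$, a torsor under a simply connected, absolutely almost simple, non-trialitarian group of type $A$, $B$, $C$ or $D$ is trivial once it is trivial over every real closure of $L$ ([BP1], [BP2]).

(II) If $\operatorname{cd}_2(L(\sqrt{-1}))\le1$, the localization map from $H^n(L,\mathbb Z/2)$ to the group of continuous functions $\operatorname{Sper}L\to\mathbb Z/2$ is surjective for $n=1$ and bijective for $n=2$ ([Sch1], §7).

(III) The orderings $\eta$ for which a first order statement with parameters in $L$ is true in $L_\eta$ form an open and closed set. Its truth is unchanged by extension of real closed fields (Tarski's theorem; see [BCR]). If $L$ is finitely generated, its archimedean orderings are dense ([F], proof of the Theorem).

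(IV) If $\ell$ is prime and $\mu_\ell\subset L$, the ring $H^*(L,\mathbb Z/\ell)$ is generated in degree one (the norm residue theorem [V]). We need only degrees two and three.

*Proof of the theorems.* Given $P'\to P_\sigma^{\rm Art}$, the isomorphisms $P_\sigma\to P'$ over $P_\sigma^{\rm Art}$ form a $G_{\rm DR}^0$-torsor $Y$. Every $G^0_{\rm DR}$-torsor arises in this way, by twisting $P_\sigma$ ([M], §1). Statement (Art) asks for a $k$-point of $Y$, and (Fin) for a $k$-point of each algebraic quotient of $Y$. Let $S$ be the identity component of the de Rham group of the CM category, and $Z$ the $S$-torsor induced by $Y$. A lifting of $P'\to P_\sigma^{\rm Art}$ to $P^{\rm CM}_\sigma$ is the same as a point $z\in Z(k)$, and (CM) asks that $z$ lift to $Y(k)$.

By Lemma 1 below, the unipotent radical affects none of these questions. So we take the category to be $\mathcal M_k^{\rm red}$ or $\mathcal M_k^{{\rm red},H}$, and put $G=G_{\rm DR}^0$. For an abelian variety $A$ in the category, let $G_A^+$ be the de Rham group of the subcategory generated by $A$ and the Artin motives. Its identity component $G_A$ is the image of $G$ in $GL(H_{\rm DR}(A))$, and $G=\varprojlim G_A$. Since Hodge cycles on abelian varieties are absolute ([D2], 2.11), $G_A$ becomes $MT(A)_{\mathbb C}$ over $\mathbb C$.

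Proposition 1 describes $G$. We have $S=G/G^{\rm der}=\varprojlim S_n$, with $S_n=\mathbb G_m\times\operatorname{Res}_{E_n/k}\mathbb G_m$. We have $G^{\rm der}=\prod_jR_j$, with $R_j=\operatorname{Res}_{L_j/k}Q_j$. For each $j$ there is an algebraic quotient $M_j$ of $G$ which is an extension of some $S_{n(j)}$ by $R_j$, and
$$G=\Big\{(s,(m_j))\in S\times\prod_jM_j\ ;\ s\text{ and }m_j\text{ have the same image in }S_{n(j)}\text{ for all }j\Big\}.\tag{1}$$
Proposition 2 implies that
$$M_j(k_\xi)\to S_{n(j)}(k_\xi)\quad\text{is surjective for all }j\text{ and }\xi.\tag{2}$$
Write $Z_n$ for the $S_n$-torsor induced by an $S$-torsor $Z$. Each $Z_n$ is trivial by Hilbert's Theorem 90. Hence $H^1(k,S)=\varprojlim^1S_n(k)=\varprojlim^1E_n^\times$ ([M], §1). So (c) says that every $S$-torsor is trivial.

Suppose that $P'$ is locally isomorphic to $P_\sigma$. We claim that every algebraic quotient of $Y$ has a $k_\xi$-point for every $\xi$. The group of components of $G_{\rm DR}$ has exactly two $k_\xi$-points, namely $1$ and the generator $c_\xi$ of $\Gamma_{k_\xi}$ ([F], Lemma). An isomorphism $P_\sigma\to P'$ over $k_\xi$ gives a $k_\xi$-point of $Y\times^GG_A^+$ above one of them. For a cofinal set of $A$, Proposition 2 provides an element of $G_A^+(k_\xi)$ above $c_\xi$. Translating by it if necessary, we get a point above $1$, that is, a $k_\xi$-point of $Y\times^GG_A$. This holds for a dense set of $\xi$, hence for all $\xi$ by (III).

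Now take any $k$-point of $Z_{n(j)}$. The fiber of $Y\times^GM_j$ above it is an $R_j$-torsor, hence equals $\operatorname{Res}_{L_j/k}Y_j$ for a $Q_j$-torsor $Y_j$. By the claim and (2), this fiber has points over every $k_\xi$. So $Y_j$ is trivial over every real closure of $L_j$. If the chosen points all come from one $z\in Z(k)$, then by (1) the fiber of $Y$ above $z$ is $\prod_j\operatorname{Res}_{L_j/k}Y_j$. These are the $Y_j$ of Theorem 2.

Assume (a). If $Q_j$ is simply connected, $Y_j$ is trivial by (I). Let $Q_j$ be of type $D^{\mathbb H}$, and suppose $e_j=0$. The group $H^1(L_j,\mu_2)=L_j^\times/L_j^{\times2}$ permutes transitively the classes of the lifts of $Y_j$. At an ordering $\eta$, the class of any lift comes from $H^1(L_{j,\eta},\mu_2)=\{\pm1\}$. If $\eta\notin\Omega_j$, both elements give the trivial class. If $\eta\in\Omega_j$, they give distinct classes, which are interchanged on twisting by an element negative at $\eta$.

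Together with (III), this shows that $\Omega_j$ is open and closed and that $s_j$ is well defined. Moreover $s_j$ is trivial exactly when some lift is trivial at all orderings. By (I), this happens exactly when $Y_j$ is trivial. Theorem 2 follows.

If (b) also holds, then (II) applies to each $L_j$, and shows that $e_j$ and $s_j$ are trivial. Thus all the $Y_j$ are trivial, whatever points of the $Z_{n(j)}$ were chosen. For $\mathcal M_k^{{\rm red},H}$ this follows from (a) alone. This proves (CM). If (c) holds as well, then $Z(k)$ is non empty, and (Art) follows. For (Fin), note that by (1) any algebraic quotient of $Y$ is dominated by the fiber product of one $Z_n$ and finitely many $Y\times^GM_j$ with $n(j)\le n$. The set $Z_n(k)$ is non empty, and each of its points lifts to this fiber product.

It remains to prove that the conditions are necessary. Suppose (a) fails, or that (b) fails and the category is $\mathcal M_k^{\rm red}$. Proposition 3 gives a $G$-torsor $Y$ with points over all $k_\xi$, such that $Z(k)$ is non empty and some algebraic quotient of $Y$ has no $k$-point. So all three statements fail.

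Finally suppose (c) fails, and let $Z$ be a non trivial $S$-torsor. Trivializations of the $Z_n$, chosen independently, give $S$-equivariant maps $f_n:Z\to S_n$. Put
$$Y=\Big\{(z,(m_j))\in Z\times\prod_jM_j\ ;\ m_j\text{ maps to }f_{n(j)}(z)\text{ for all }j\Big\}.$$
By (1) this is a $G$-torsor which induces $Z$, so $Y(k)$ is empty. The algebras $E_n$ split over each $k_\xi$. Hence the maps $Z_{n+1}(k_\xi)\to Z_n(k_\xi)$ are surjective, and $Z(k_\xi)$ is non empty. By (2), so is $Y(k_\xi)$. Thus (Art) fails. $\square$

We now prove the auxiliary results. For $\mathcal M_k$ or $\mathcal M_k^H$, let $U$ be the kernel of the projection of $G_{\rm DR}$ to the group $G_{\rm DR}^{\rm red}$ of the semi-simple subcategory. It is pro-unipotent, since it acts trivially on the graded pieces of the weight filtration.

**Lemma 1.** *Let $Y$ be a $G_{\rm DR}^0$-torsor, or an algebraic quotient of one. Then $Y(K)\to(Y/U)(K)$ is surjective for every field $K\supset k$. The homomorphism $G_{\rm DR}\to G_{\rm DR}^{\rm red}$ has a section over $k$.*

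*Proof.* For the first assertion we show that a torsor $T$ under any pro-unipotent $K$-group has a $K$-point. Consider the pairs $(N,t)$, with $N$ a closed normal subgroup and $t\in(T/N)(K)$, ordered by lifting. For a chain we have $T/\bigcap N_\alpha=\varprojlim T/N_\alpha$, so Zorn's lemma gives a maximal pair. If $N\ne1$, there is a closed normal subgroup $N'\subsetneq N$ of the ambient group with $N/N'$ algebraic. The fiber of $T/N'$ above $t$ is a torsor under a unipotent algebraic group in characteristic zero, so it has a $K$-point. This contradicts maximality.

The fiber functors $H_{\rm DR}$ and $H_{\rm DR}\circ\operatorname{Gr}^W$ agree on the semi-simple subcategory. The isomorphisms between them which are the identity there form a $U$-torsor, so one exists over $k$. It carries the action of $G_{\rm DR}^{\rm red}$ on the second functor to the required section. $\square$

From now on the category is semi-simple. By a *factor* we mean an almost simple normal subgroup of $G_{\bar k}$. Over $\mathbb Q$, the structure described next underlies [W], [BB] and [M].

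**Proposition 1.** (i) *The group $G^{\rm der}_{\bar k}$ is the direct product of the factors. The group $\Gamma_k$ permutes them with open stabilizers. Thus $G^{\rm der}=\prod_jR_j$ with $R_j=\operatorname{Res}_{L_j/k}Q_j$, where the $Q_j$ represent the orbits and $\Gamma_{L_j}$ is the stabilizer of $Q_j$. Each $Q_j$ is classical and non-trialitarian. It is a form of $SO_{2n}$ in type $D^{\mathbb H}$, and simply connected otherwise. Passing to $\mathcal M_k^{{\rm red},H}$ removes the factors of type $D^{\mathbb H}$.*

(ii) *We have $G/G^{\rm der}=S=\varprojlim S_n$, where $S_n=\mathbb G_m\times\operatorname{Res}_{E_n/k}\mathbb G_m$. The transition maps are the identity on $\mathbb G_m$ and the norm on the second factor. There is an abelian variety $C_n$ defined over $\mathbb Q$ with $G_{C_n}=S_n$.*

(iii) *There are algebraic quotients $M_j$ of $G$, extensions of $S_{n(j)}$ by $R_j$, for which* (1) *holds.*

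*Proof.* (i) Start with $\mathcal M_k^{\rm red}$. Let $A$ be an abelian variety over $\bar k$, and $\Delta$ a $\mathbb Q$-simple factor of $MT(A)^{\rm ad}$. Let $\Delta^\sharp$ be its simply connected cover, except in type $D^{\mathbb H}$, where we take the intermediate cover of [D1], 2.3.8, geometrically a power of $SO_{2n}$. The classification of Satake and Deligne ([D1], 2.3.7–2.3.10; see also [N2], 2.9 and 2.12) gives three facts.

- The group $MT(A)^{\rm der}$ is a quotient of $\prod_\Delta\Delta^\sharp$.
- There is a complex abelian variety $B_\Delta$ with $MT(B_\Delta)^{\rm der}=\Delta^\sharp$, which induces the same Hodge cocharacter of $\Delta$ as $A$.
- For a geometric factor of type $D_4$, the highest weights of the non trivial constituents of $H_1(A(\mathbb C),\mathbb C)$ form a non empty proper subset of the three extremal vertices.

We check that $B_\Delta$ is defined over $\bar k$. Consider the complex abelian varieties $B$ such that the Hodge structure $\operatorname{Lie}MT(B)^{\rm ad}$ lies in the Tannakian category generated by that of $A$. Since Hodge cycles are absolute, this class is stable under $\operatorname{Aut}(\mathbb C/\bar k)$. It is countable up to isomorphism. Indeed, after a choice of integral basis, $B$ is determined by the $\mathbb Q$-subgroup $M=MT(B)$ of $GL_{2\dim B}$, a homomorphism $MT(A)\to M^{\rm ad}$, and a cocharacter of $M^{\rm ab}$, because $M\to M^{\rm ad}\times M^{\rm ab}$ is an isogeny. So $B_\Delta$, with a polarization and a level structure, gives a point of a fine moduli scheme whose orbit under $\operatorname{Aut}(\mathbb C/\bar k)$ is countable. Every element of $\mathbb C-\bar k$ has an uncountable orbit, so this is a $\bar k$-point.

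The variety $A'=A\times\prod B_\Delta$ has the same adjoint group as $A$. The composite of the isogenies $\prod\Delta^\sharp\to MT(A')^{\rm der}\to\prod MT(B_\Delta)^{\rm der}$ is the identity, so $MT(A')^{\rm der}=\prod\Delta^\sharp$. By Weil restriction, every abelian variety over $\bar k$ is a direct factor of one defined over $k$. Passing to the limit over the $A'$ therefore gives the product decomposition over $\mathbb C$, hence over $\bar k$.

Each factor acts non trivially on $H_{\rm DR}(A)\otimes\bar k$ for some $A$ over $k$. It is then one of the finitely many factors seen in the algebraic group $G_A$, so its stabilizer is open. In type $D_4$ the stabilizer preserves the above set of highest weights, because the representation $H_{\rm DR}(A)$ is defined over $k$. This excludes triality.

The factors of type $D^{\mathbb H}$ are exactly those which are not simply connected, so $\Gamma_k$ preserves this type. Hence the abelian varieties without such factors are stable under products and Weil restriction, and the same proof applies to them.

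(ii) Over $\mathbb C$, both $G/G^{\rm der}$ and $S$ become the Serre group ([DM], §6). Every CM field lies in some $K_n=F_n(\sqrt{-1})$. At level $K_n$, a character $\chi$ of the Serre group is identified with the function $f(\tau)=\langle\chi,{}^\tau\mu\rangle$ on $\operatorname{Gal}(K_n/\mathbb Q)=\Phi_n\times\{1,c\}$. Here $\mu$ is the Hodge cocharacter and $c$ is complex conjugation. The functions which occur are those for which $w=f(\tau)+f(c\tau)$ is constant. The map $f\mapsto(w,f|\Phi_n)$ identifies the character group with $\mathbb Z\oplus\mathbb Z^{\Phi_n}$. It is generated by the CM types of $K_n$. So for $C_n$ we may take the Weil restriction to $\mathbb Q$ of a product of abelian varieties of all these types.

Let $B$ have complex multiplication by $K_n$, and let $s:K_n\to\bar k$. The $s$-eigenline of $H_{\rm DR}(B)$ has $f(\tau)=1$ exactly when $\tau^{-1}s$ occurs in $\operatorname{Lie}B$. An element $\gamma\in\Gamma_k$ carries it to the $\gamma s$-eigenline of ${}^\gamma B$, whose function is $\tau\mapsto f(\gamma^{-1}\tau\gamma)$. So $\Gamma_k$ acts by conjugation on $\Phi_n$. Inflation of functions from $\Phi_n$ to $\Phi_{n+1}$ is dual to the norm.

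(iii) The group $G_j=G/\prod_{j'\ne j}R_{j'}$ is an extension of $S$ by the algebraic group $R_j$. Choose a normal subgroup $N$ with $G_j/N$ algebraic and $N\cap R_j=1$. The image of $N$ in $S$ contains the kernel of $S\to S_n$ for some $n=n(j)$. Let $M_j$ be the quotient of $G_j$ by $N\cap\ker(G_j\to S_n)$. It is an extension of $S_n$ by $R_j$. The map from $G$ to the right side of (1) is a morphism of extensions of $S$ by $\prod R_j$, hence an isomorphism. $\square$

The first assertion of the next proposition, and the reduction to $\mathbb R$ in its proof, come from [F].

**Proposition 2.** *Let $A=B\times C_n$, with $B$ an abelian variety over $k$, and let $\xi\in\operatorname{Sper}k$. Then $G_A^+(k_\xi)$ contains an element above $c_\xi$, and $G_A(k_\xi)\to S_n(k_\xi)$ is surjective.*

*Proof.* Descend $B$ to a finitely generated field $k_0\subset k_\xi$. Let $G_0$ be the de Rham group of the category generated over $k_0$ by $A$ and $\operatorname{Spec}k_0(\sqrt{-1})$. Its group of components corresponds to a finite Galois extension $k_1$ of $k_0$. After replacing $k_0$ by $k_1\cap k_\xi$, the group $G_0$ has two components. Over $k_\xi$ it is the preimage of $\{1,c_\xi\}$ in $G_A^+$. Both assertions are now first order statements with parameters in $k_0$. The formation of $G_0$ commutes with extension of the base field. By (III), it suffices to treat the case $k=\mathbb R$, with its usual embedding.

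Put $V=H_1(A(\mathbb C),\mathbb Q)$. Let $J$ be the complex structure of $V_{\mathbb R}$, and $F\in GL(V)$ the involution induced by complex conjugation on $A(\mathbb C)$. Then $FJ=-JF$. The de Rham real structure of $V_{\mathbb C}$ is given by the conjugation $v\mapsto F\bar v$, and similarly for all motives. Thus $F$ is a real point of $G_A^+$ above $c_\xi$.

Let $M^1$ be the Hodge group, the smallest $\mathbb Q$-subgroup of $GL(V)$ containing the elements $e^{\theta J}$, $\theta\in\mathbb R$. It is normalized by $F$. Choose a polarization $\psi$ with $\psi(Fx,Fy)=-\psi(x,y)$. For the positive hermitian form $\psi(x,J\bar y)$ on $V_{\mathbb C}$, the operator $F$ is unitary. The adjoints of $g\in M^1(\mathbb C)$ and $X\in\operatorname{Lie}M^1_{\mathbb C}$ are
$$g^*=J^{-1}\bar g^{-1}J,\qquad X^*=-J^{-1}\bar XJ .$$

Let $\tau\in\operatorname{Aut}(\mathbb C)$, and put $X={}^\tau(-iJ)\in\operatorname{Lie}M^1_{\mathbb C}$. Then $X^2=1$. The cocharacter ${}^\tau\mu$ has weight $1$ where $X=1$ and weight $0$ where $X=-1$. Since $F$ is rational, $FXF=-X$. Hence $F$ and the circle $\{e^{i\theta X}\}$ generate a compact group.

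This group acts, by $h\mapsto ghg^*$, on the symmetric space of positive self-adjoint elements of $M^1(\mathbb C)$. By Cartan's theorem it has a fixed point $h$. The positive square root $q\in M^1(\mathbb C)$ of $h$ commutes with $F$, and the elements $q^{-1}e^{i\theta X}q$ are unitary. So $X_1=q^{-1}Xq$ is self-adjoint, and
$$\bar X_1=-JX_1J^{-1},\qquad FX_1F=-X_1 .$$
Put $u=e^{\pi J/4}\in M^1(\mathbb R)$ and $X_2=uX_1u^{-1}$. Using $FuF=u^{-1}$, $u^2=J$ and $u^4=-1$, we find
$$F\bar X_2F=u^{-1}J^{-1}X_1Ju=u^{-3}X_1u^3=X_2 .$$
Therefore the conjugate of ${}^\tau\mu$ by $uq^{-1}$ is a cocharacter of $G_A$ defined over $\mathbb R$.

This conjugate has the same image in $S_n$ as ${}^\tau\mu$. By the description of characters in Proposition 1, these images generate the cocharacter lattice of the split real torus $S_n$. Their values on $\mathbb R^\times$ thus generate $S_n(\mathbb R)$. $\square$

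To construct counterexamples we need factors whose fields of definition are under control. Suppose a finite group $\Pi$ acts on a symplectic $\mathbb Q$-space $V$. Write $N(V)$ for the derived group of the identity component of the centralizer of $\Pi$ in $Sp(V)$. For an irreducible complex representation $\rho$ of $\Pi$, put $W_\rho=\operatorname{Hom}_\Pi(\rho,V_{\mathbb C})$. Then
$$N(V)_{\mathbb C}=\prod_{\rho\text{ orthogonal}}Sp(W_\rho)\times\prod_{\rho\text{ symplectic}}SO(W_\rho)\times\prod_{\{\rho,\rho^\vee\},\ \rho\not\simeq\rho^\vee}SL(W_\rho).\tag{3}$$

**Lemma 2.** *Let $L\subset\bar k$ be finite over $k$, let $\Pi$ be a finite group scheme over $L$, and let $\ell$ be a prime. There are an extension $L'\subset\bar k$ of $L$ of finite degree prime to $\ell$, and a polarized abelian variety $A$ over $L'$ with an action of $\Pi$, such that:*

(i) *$\operatorname{Lie}A_{\bar k}$ is the sum of three copies of the regular representation of $\Pi(\bar k)$;*

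(ii) *$MT(A)^{\rm der}=N(H_\sigma(A))$;*

(iii) *every factor which acts non trivially on $H_{\rm DR}(A_{\bar k})$ has its stabilizer in $\Gamma_k$ contained in $\Gamma_{L'}$.*

*Proof.* Take an elliptic curve $\mathcal E$ over $\mathbb Q$. Let $A_0$ be the abelian variety over $L$ of maps from $\Pi$ to $\mathcal E^3$. It carries the product principal polarization, and $\Pi$ acts on it by translations. Let $\mathcal X$ be the fine moduli scheme over $L$ of principally polarized abelian varieties $B$ with an isomorphism $B[3]\to A_0[3]$. It is smooth and quasi-projective. The group $\Pi$ acts on $\mathcal X$ and on the universal family through its action on $A_0[3]$, and it fixes the point $x_0=(A_0,\mathrm{id})$.

Let $X$ be the connected component of $x_0$ in the fixed locus. It is smooth, and geometrically connected since $x_0\in X(L)$. The group $\Pi$ acts on the fibers of the universal family $\mathcal A\to X$. All of them satisfy (i), since $A_0$ does.

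Put $V=H_\sigma(A_0)=\mathbb Q[\Pi(\bar k)]\otimes\mathbb Q^6$. The fixed set of $\Pi$ in the Siegel space of $V$ is geodesically convex, hence connected, so it maps to $X(\mathbb C)$. It is preserved by every integral element of $N(V)(\mathbb Q)$ congruent to $1$ modulo $3$. These elements therefore lie in the monodromy group of $\mathcal A$. The subgroup $Sp_6$ of $N(V)$ projects non trivially to each term of (3), so $N(V)(\mathbb R)$ has no compact factor. By Borel's density theorem [Bo], its arithmetic subgroups are Zariski dense. Hence, at every point $x\in X(\mathbb C)$, the connected algebraic monodromy group of $\mathcal A$ contains $N(H_1(\mathcal A_x,\mathbb Q))$. In particular $e=\dim X$ is positive.

Embed $X$ in a projective space, and compose with the Veronese map of degree $2\ell$. The closure $\bar X$ then has degree $d$ divisible by $\ell$, and no three of its points are collinear. By Bertini's theorem, a general linear subspace of codimension $e$ through $x_0$ meets $\bar X$ transversally, in $x_0$ and in $d-1$ other points of $X$. These other points form a finite étale cover $\tilde T_1\to T_1$ of degree $d-1$. Here $T_1$ is open in a Grassmannian, and we shrink it to be open in an affine space over $L$.

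The variety $\tilde T_1$ is open in a Grassmann bundle over $X-\{x_0\}$. The complement of the diagonal in $\tilde T_1\times_{T_1}\tilde T_1$ is open in a Grassmann bundle over the pairs of distinct points of $X-\{x_0\}$. So both are geometrically irreducible, and they dominate $X$ and $X\times_LX$ respectively.

Put $T=\operatorname{Res}_{L/k}T_1$, an open subset of an affine space over $k$, and $\tilde T=\tilde T_1\times_{T_1}T_L$. View $\tilde T$ as a finite étale cover of $T$, and $\tilde T\to X$ as a map of $k$-schemes. Over $\mathbb C$, the variety $T$ is the product of the conjugates of $T_1$ under the $k$-embeddings $s:L\to\mathbb C$. So each component of $\tilde T_{\mathbb C}$ dominates a conjugate $X_s$ of $X$. Moreover, *each component of $(\tilde T\times_T\tilde T)_{\mathbb C}$ outside the diagonal dominates a product $X_s\times X_{s'}$*. For $s=s'$ this was just shown. For $s\ne s'$ the two points depend on independent parameters.

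Let $\mathcal B\to T$ be the Weil restriction along $\tilde T\to T$ of the pull-back of $\mathcal A$. There is $t\in T(k)$ such that $MT(\mathcal B_t)$ contains the connected algebraic monodromy group of $\mathcal B$ at $t$. This is Serre's specialization argument ([S2], §10.6; see also [N1]), which we recall. Descend the family to a finitely generated field $k_0\subset k$. The image of $\pi_1(T_{k_0})$ on the $\ell$-adic Tate module is a compact $\ell$-adic Lie group, so its Frattini subgroup is open. By Hilbert's irreducibility theorem there is $t\in T(k_0)$ at which the absolute Galois group of $k_0$ has this same image. The image contains the topological monodromy, and an open subgroup of it lies in $MT(\mathcal B_t)(\mathbb Q_\ell)$ by [D2], 2.9 and 2.11.

The fiber $\tilde T_t$ has degree $d-1$ over $L$. So it has a closed point whose residue field $L'$ has degree prime to $\ell$ over $L$. Embed $L'$ in $\bar k$ over $L$. This gives a geometric point $z$ of the $k$-scheme $\tilde T_t$ with stabilizer $\Gamma_{L'}$. Put $A=\mathcal A_z$ and $N=N(H_\sigma(A))$.

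A dominant map of smooth connected complex varieties induces a map of fundamental groups whose image has finite index. Applied to the component of $z$, this gives $N\subset MT(A)$. Since $MT(A)$ commutes with $\Pi$ and respects the polarization up to scalars, (ii) follows.

Let $\gamma\in\Gamma_k-\Gamma_{L'}$. Then $(z,\gamma z)$ lies outside the diagonal, and the same argument gives $N\times1\subset MT(A\times{}^\gamma A)$. Thus
$$MT(A\times{}^\gamma A)^{\rm der}=N\times MT({}^\gamma A)^{\rm der}.$$
So a factor $Q$ which acts non trivially on $H_{\rm DR}(A_{\bar k})$ acts trivially on $H_{\rm DR}({}^\gamma A_{\bar k})$. But ${}^\gamma Q$ acts non trivially there. Hence ${}^\gamma Q\ne Q$, which is (iii). $\square$

**Proposition 3.** *Suppose that* (a) *fails, or that* (b) *fails and the category is $\mathcal M_k^{\rm red}$. Then there is a $G^{\rm der}$-torsor, trivial over every $k_\xi$, whose image in some algebraic quotient of $G$ is non trivial.*

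*Proof.* In each case we shall find:

- a finite extension $L'$ of $k(\sqrt{-1})$, and a factor $Q$ whose stabilizer is exactly $\Gamma_{L'}$;
- a homomorphism $\varphi$ from $G_{L'}$ to an algebraic $L'$-group, which kills every other factor;
- a $Q$-torsor $Y_0$ over $L'$ such that $\varphi_*Y_0$ is non trivial.

This suffices. Indeed, $\operatorname{Res}_{L'/k}Q$ is then a direct factor of $G^{\rm der}$. Its torsor $\operatorname{Res}_{L'/k}Y_0$ is trivial over each $k_\xi$, since $L'\otimes_kk_\xi$ is a product of algebraically closed fields. Let $Y$ be the induced $G$-torsor. Over $L'$, the torsor $\operatorname{Res}_{L'/k}Y_0$ is the product of $Y_0$ and a torsor under the other conjugates of $Q$. Hence $\varphi_*Y_{L'}=\varphi_*Y_0$. As $\varphi$ factors through the base change of an algebraic quotient of $G$, the image of $Y$ in that quotient is non trivial.

Suppose (b) fails. A Sylow $2$-subgroup of $\Gamma_{k(\sqrt{-1})}$ then has non zero $H^2$ with coefficients in $\mathbb Z/2$ ([S1], I, 3.3 and 4.1). By (IV) there is a quaternion division algebra $D$ over a finite extension $L$ of $k(\sqrt{-1})$. Apply Lemma 2 with $\ell=2$ and with $\Pi$ the constant quaternion group of order $8$.

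The two-dimensional representation $\rho$ of $\Pi$ is symplectic and is defined over $L$. So the polarization gives a quadratic form $q$ on the $12$-dimensional $L'$-space $W=\operatorname{Hom}_\Pi(\rho,H_{\rm DR}(A))$. The Hodge filtration gives a totally isotropic subspace of dimension $6$, so $q$ is hyperbolic. Let $\varphi:G_{L'}\to GO(q)$ be the action on $W$ by similitudes.

By Lemma 2(ii) and (3), $\varphi(G^{\rm der})=SO(q)$. So exactly one factor $Q$ acts non trivially on $W$. It is stable under $\Gamma_{L'}$, and by Lemma 2(iii) this is its full stabilizer. The Hodge cocharacter has two weights on $W_{\mathbb C}$, each of multiplicity $6$. So $Q$ has type $D_6^{\mathbb H}$, and by Proposition 1 the isogeny $Q\to SO(q)$ is an isomorphism.

Let $q'$ be the sum of the norm form of $D_{L'}$ and four hyperbolic planes. It has the dimension and discriminant of $q$, so it comes from an $SO(q)$-torsor $Y_0$. Since $[L':L]$ is odd, $D_{L'}$ is a division algebra. So $q'$ is not hyperbolic, hence not similar to $q$, and $\varphi_*Y_0$ is non trivial.

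Now suppose (a) fails, and choose a prime $\ell$ with $\operatorname{cd}_\ell(k(\sqrt{-1}))\ge3$. Put $m=\operatorname{lcm}(4,\ell)$. By the same Sylow argument and (IV), there are a finite extension $L$ of $k(\mu_m)$ and a non zero symbol $(a)\cup(b)\cup(c)\in H^3(L,\mathbb Z/\ell)$. Let $D$ be the algebra generated over $L$ by $u,v$ with $u^\ell=a$, $v^\ell=b$ and $uv=\zeta vu$, where $\zeta$ has order $\ell$.

The subgroup of $(D\otimes_L\bar k)^\times$ generated by $\mu_m$, $u\otimes a^{-1/\ell}$ and $v\otimes b^{-1/\ell}$ is finite and Galois stable. Let $\Pi$ be the corresponding $L$-group, and apply Lemma 2. The commutator subgroup of $\Pi$ is $\mu_\ell$. So in an irreducible representation of dimension greater than one, the central subgroup $\mu_m$ acts by a character of order greater than two. Such a representation is not self-dual. By (3), $A$ has only factors of types $A$ and $C$, and the construction applies to both categories.

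Let $\rho$ be the tautological representation of $\Pi(\bar k)$, of dimension $\ell$. The surjection $\bar k[\Pi(\bar k)]\to D\otimes_L\bar k$ is Galois equivariant. Hence the $\rho$-isotypic part of $H_{\rm DR}(A)$ is defined over $L'$, and is a $D_{L'}$-module. By Lemma 2(i) it is free of rank $6$. The action of $G$ on it gives a homomorphism $G_{L'}\to GL_6(D_{L'}^{\rm op})$. By (3), the image of $G^{\rm der}$ is the simply connected group $SL_6(D_{L'}^{\rm op})$. So exactly one factor $Q$ acts non trivially, and it maps isomorphically to this group. As before, its stabilizer is $\Gamma_{L'}$.

Let $\nu$ be the multiplier of the polarization. We claim that $\operatorname{Nrd}=\nu^{3\ell}$ on $G_{L'}$. The group $MT(A)_{\mathbb C}$ is generated by the cocharacters ${}^\tau\mu$, $\tau\in\operatorname{Aut}(\mathbb C)$, and $\langle\nu,{}^\tau\mu\rangle=1$. The reduced norm is the determinant on $W_\rho$. So $\langle\operatorname{Nrd},{}^\tau\mu\rangle$ is the multiplicity of ${}^{\tau^{-1}}\!\rho$ in $\operatorname{Lie}A_{\mathbb C}$, which is $3\ell$ by Lemma 2(i). This proves the claim, and gives
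$$\varphi:G_{L'}\to M=\{(g,y)\in GL_6(D_{L'}^{\rm op})\times\mathbb G_m\ ;\ \operatorname{Nrd}(g)=y^{3\ell}\}.$$

The group $M$ is an extension of $\mathbb G_m$ by $Q$. The map $M(L')\to L'^\times$ is surjective, since $\ell$-th powers are reduced norms. Hence $H^1(L',Q)\to H^1(L',M)$ has trivial kernel. Let $Y_0$ be the $Q$-torsor $\operatorname{Nrd}(g)=c$. If it were trivial, $c$ would be a norm from a splitting field of $D_{L'}$. By the projection formula our symbol would then vanish over $L'$. This is impossible, since $[L':L]$ is prime to $\ell$. So $\varphi_*Y_0$ is non trivial. $\square$

*Remark 1.* None of (a), (b), (c) follows from the other two. The field $\mathbb C(x,y)$ fails only (b). The field obtained from $\mathbb C((t_1))((t_2))((t_3))$ by adjoining all $2$-power roots of the $t_r$ fails only (a).

For a field which fails only (c), put $F=\mathbb Q(\sqrt2)$. By the Grunwald–Wang theorem, for each $r$ there is a Galois character of $F$ of order $3^r$ which is totally ramified at one prime above a split rational prime and unramified at the other. Its quotient $\chi_r$ by its conjugate has order $3^r$, is inverted by $\operatorname{Gal}(F/\mathbb Q)$, and cuts out a totally real field. The elements of $\operatorname{Gal}(\bar{\mathbb Q}/F)$ at which the $\chi_r$ have bounded order form a countable union of closed subgroups of infinite index, hence a set of measure zero. Take an element outside this set. Let $\delta$ be its $3$-primary part, and $k_0$ the fixed field of $\delta$. The field $k=\bigcup_{3\nmid n}k_0((t^{1/n}))$ has Galois group $\mathbb Z_3\rtimes\mathbb Z_3$, so it satisfies (a) and (b).

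We may assume $F\subset F_n$ for all $n$. Let $E_n^-$ be the direct factor of $E_n$ corresponding to the elements of $\Phi_n$ which are non trivial on $F$. Let $3^{r_n}$ be the least size of a $\delta$-orbit of such elements. These elements invert every $\chi_r$ which factors through $\operatorname{Gal}(F_n/F)$, so $r_n\to\infty$. The algebra $E_n^-$ is unramified over $k$. So the valuation of the norm from $E_n^-$ to $k$ maps the system $(E_n^\times)$ onto the system $(3^{r_n}\mathbb Z_{(3)})$. Hence $\varprojlim^1E_n^\times$ maps onto $\mathbb Z_3/\mathbb Z_{(3)}\ne0$.

*Remark 2.* Lemma 1 uses only the weight filtration. So the results for $\mathcal M_k$ hold for any Tannakian subcategory of the category of mixed realizations which contains $\mathcal M_k^{\rm red}$ and has all its weight-graded pieces in $\mathcal M_k^{\rm red}$. We make no claim about motives of arbitrary varieties, to which Proposition 1 does not apply.
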